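\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[Loop spaces of Poincar\'e Duality complexes with torsion]
{Loop spaces of $(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality
complexes with finite middle homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beben and Wu, and then Huang and Theriault, decomposed the loop space of an
$(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality complex $M$ when $n$
is odd and $H_n(M;\Z)$ is finite of odd order. We treat every $n\geq 2$ and
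every finite group. At the prime $2$ the loop space is no longer determined by
homology, and we identify the part of the linking form that it detects. This
classifies the spaces $\Omega M$ up to homotopy equivalence, except when $n$ is
odd and the $2$-torsion subgroup is exactly $\Z/2$. In that case we show that
$\Omega M$ is $2$-locally indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality complex,
where $n\geq 2$. When $H_n(M;\Z)$ is infinite, $\Omega M$ was decomposed by
Basu~\cite{Bas} and by Beben and Theriault~\cite{BT}. When $H_n(M;\Z)$ is finite,
it was decomposed by Beben and Wu~\cite{BW} and by Huang and
Theriault~\cite[Theorem~1.1]{HT} under two restrictions: $n$ is odd, and the order
of $H_n(M;\Z)$ is odd. (Our $n$ is the $2n-1$ of~\cite{HT}.) In all these cases
the group $H_n(M;\Z)$ determines the homotopy type of $\Omega M$.

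Huang and Theriault also have two results that allow $2$-torsion. One splits off
odd primary Moore spaces and leaves the $2$-local homotopy type untouched. The
other decomposes the loops on certain three-cell complexes of dimensions $7$ and
$15$. The later decomposition and inertness theorems in~\cite{ST,H,BCHST} start
from a homology class of infinite order below the top dimension, so they do not
apply to rational homology spheres.

In this paper both restrictions are removed. Assume that
$G=H^{n+1}(M;\Z)\cong H_n(M;\Z)$ is finite, and let $b\colon G\times G\to\Q/\Z$ be
the linking form, which is nonsingular and $(-1)^{n+1}$-symmetric. Then
$M=\Mb\cup_f e^{2n+1}$, where $\Mb$ is a wedge of Moore spaces
$P^{n+1}(d)=S^n\cup_d e^{n+1}$. For a prime $p$ dividing $|G|$, write the
$p$-torsion subgroup of $G$ as
\begin{equation}\label{G}
 \bigoplus_{i=1}^{\ell}\Z/p^{r_i},\qquad
 r=r_1=\cdots=r_k>r_{k+1}\geq\cdots\geq r_\ell\geq 1.
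\end{equation}

Take $p=2$. Say that $b$ is \emph{odd at level $s$}, where $s\geq1$, if there is a
$t\in G$ such that $2^st=0$ and $b(t,t)$ has order $2^s$. Call the level $s$
\emph{critical} in the following two cases:
\begin{itemize}
\item $s=r$, unless $n=3$ and $r\geq 3$, or $n=7$ and $r\geq 4$;
\item $s=1$, $r=2$ and $n\equiv 1\pmod 4$.
\end{itemize}
Let $\cE(M)$ be the set of critical levels at which $b$ is odd. It has at most two
elements, and is taken to be empty if $|G|$ is odd.

\begin{theorem}\label{class}
Let $M$ and $M'$ be $(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality
complexes with $n\geq 2$ and finite $n^{th}$ homology groups. If $n$ is odd,
suppose that the $2$-torsion subgroup of $H_n(M;\Z)$ is not isomorphic to $\Z/2$.
Then $\Omega M\simeq\Omega M'$ if and only if
\[H_n(M;\Z)\cong H_n(M';\Z)\qquad\text{and}\qquad\cE(M)=\cE(M').\]
\end{theorem}

Theorem~\ref{class} is an integral statement, but it comes from decompositions at
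one prime at a time. These need some notation. We write $\iota$ for the inclusion
of a bottom cell, $q$ for the pinch map to a top cell, and $\eta$ for the
suspensions of the Hopf map $S^3\to S^2$. Put
\[C(d)=\begin{cases}P^{2n}(d)\cup_{\iota\eta}e^{2n+1}&\text{if }d\equiv2\pmod4,\\
 P^{2n}(d)\vee S^{2n+1}&\text{otherwise.}\end{cases}\]
Given $p$, let $P=P^{n+1}(p^r)$ and $C=C(p^r)$. Let $\varepsilon=1$ if $p^r=2$ and
$\varepsilon=0$ otherwise. For $n$ odd, let $V_s$ be the pullback of the unit
tangent bundle of $S^{n+1}$ along a map of degree $2^{s-1}$. For $n=2$, let $V_1$
be the Wu manifold $SU(3)/SO(3)$. In both cases
$V_s\simeq P^{n+1}(2^s)\cup_{\tau_s}e^{2n+1}$ for some map $\tau_s$.

\begin{theorem}\label{decomp}
Let $M$ be an $(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality complex
with $n\geq2$ and $G$ finite. Localize at a prime $p$ dividing $|G|$.
\begin{enumerate}
\item[(a)] Suppose that $k\geq2$, and that $n$ is even or $p=2$. Write
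$\Mb\simeq P\vee P\vee\Sigma A$. Then
\[\Omega M\simeq\Omega P\times\Omega\big(B\vee(\Omega P\wedge(C\vee\Sigma A))\big),\]
where
\[B=\big(P\vee\Sigma A\vee P^{2n}(p^r)\big)\cup_{p^r\tau+\varepsilon\iota\eta}e^{2n+1}.\]
Here $\tau=0$ if $p$ is odd. If $p=2$ then $\tau=\sum_{s\in\cE(M)}\tau_s$, with
$\tau_s$ mapping to one summand $P^{n+1}(2^s)$ of $P\vee\Sigma A$. When $\tau=0$
this becomes $\Omega M\simeq\Omega((P\times P)\vee C\vee\Sigma A)$.
\item[(b)] Suppose that $p=2$, $r\geq2$ and $b$ is odd at level $r$. Let $N=V_r$
if $1\notin\cE(M)$, and let $N=V_2\#V_1$ otherwise. Write
$\Mb\simeq\Nb\vee\Sigma A$. Then
\[\Omega M\simeq\Omega N\times\Omega\big((\Sigma\Omega N\wedge A)\vee\Sigma A\big).\]
\item[(c)] Suppose that $p=2$, $n$ is odd and $\ell=1$. If $n=3$ and $r\geq3$, or
$n=7$ and $r\geq4$, then $\Omega M\simeq S^n\{2^r\}\times\Omega S^{2n+1}$, where
$S^n\{2^r\}$ is the homotopy fibre of the degree $2^r$ map. In every other case
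$\Omega M$ is not a product of two noncontractible spaces.
\end{enumerate}
\end{theorem}

Together with~\cite{HT}, which handles odd $n$ and odd $p$, this accounts for all
cases. Indeed, if $k=1$ and $p$ is odd then $n$ is odd. If $k=1$ and $p=2$ then
either~(b) applies or the $2$-torsion is $\Z/2$. In the latter case either~(c)
applies or $M$ is $2$-locally the Wu manifold. The one question we leave open is
whether, for $n$ odd and $2$-torsion $\Z/2$, the indecomposable space in~(c)
depends on $M$.

For even $n$ the answer has a simple integral form.

\begin{corollary}\label{evencor}
Let $n$ be even and let $G\neq0$ be finite of exponent $m$. If $n=2$ and
$m\equiv2\pmod4$, assume that $b(t,t)=0$ for all $t$. Then
$\Mb\simeq P^{n+1}(m)\vee P^{n+1}(m)\vee\Sigma A$ for a wedge of Moore spaces
$\Sigma A$, and
\[\Omega M\simeq\Omega\big((P^{n+1}(m)\times P^{n+1}(m))\vee C(m)\vee\Sigma A\big).\]
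\end{corollary}

\begin{corollary}\label{five}
Two closed simply-connected $5$-manifolds have homotopy equivalent loop spaces if
and only if their second homology groups are isomorphic and, in case these groups
are finite of exponent congruent to $2$ modulo $4$, both manifolds or neither are
spin.
\end{corollary}

The rigidity found in~\cite{BW,HT} therefore fails at the prime $2$. For instance,
if $n\equiv1\pmod4$ and $G=(\Z/4)^2\oplus(\Z/2)^2$ then there are exactly four loop
space homotopy types, obtained by taking the linking form to be diagonal or
hyperbolic on each of the two summands.

The idea of the proof is to work with $f$ modulo those maps that factor through a
map $u\colon S^{2n}\to\Sigma P^n(p^r)\wedge P^n(p^r)$ generating the homology in
degree $2n$. Section~\ref{sec:attach} shows that what remains of $f$ is recorded
by $\cE(M)$. Sections~\ref{sec:two} and~\ref{sec:odd} show that the discarded part
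has no effect on $\Omega M$. This develops the device in~\cite{HT} of extending $f$
over a Moore space.

\section{Preliminary results}\label{sec:prelim}

We begin with a theorem of Beben and Theriault~\cite[Proposition~3.5]{BT}.

\begin{theorem}\label{BT}
Let $\Sigma A\to Y\xrightarrow{h}Z$ be a homotopy cofibration of simply-connected
spaces for which $\Omega h$ has a right homotopy inverse. Then the homotopy fibre
of $h$ is $(\Sigma\Omega Z\wedge A)\vee\Sigma A$, and
$\Omega Y\simeq\Omega Z\times\Omega((\Sigma\Omega Z\wedge A)\vee\Sigma A)$.\qed
\end{theorem}

The next lemma lets us assemble local equivalences.

\begin{lemma}\label{fracture}
Let $Z$ and $Z'$ be simply-connected finite complexes that have the homology of
$S^{2n+1}$ after a finite set $S$ of primes is inverted. If
$\Omega Z_{(p)}\simeq\Omega Z'_{(p)}$ for all $p\in S$, then
$\Omega Z\simeq\Omega Z'$.
\end{lemma}

\begin{proof}
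Identify the rationalizations of both loop spaces with $K(\Q,2n)$ using generators
of $\pi_{2n}/\text{torsion}\cong\Z$. Let $T$ be $\{p\}$ for some $p\in S$, or the
complement of $S$. There is a $T$-local equivalence $\Omega Z\to\Omega Z'$, and its
rationalization is multiplication by a unit of $\Z_T$. If an integer $d$ is a unit
of $\Z_T$, the $d^{th}$ power map of a connected $T$-local loop space is an
equivalence. Composing with such maps and their inverses, we may assume that every
rationalization is the identity. The fracture theorem~\cite[Theorem~8.1.3]{MP} now
gives a map $\Omega Z\to\Omega Z'$ that is an equivalence at each $T$.
\end{proof}

Collapsing the Moore spaces in $\Mb$ of order prime to $p$ gives a Poincar\'e
Duality complex that is $p$-locally equivalent to $M$. So until
Section~\ref{sec:class} we assume that $G$ is the $p$-group~\eqref{G}.
Simply-connected spaces and their loop spaces are localized at $p$, and $\Z$ stands
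for $\Z_{(p)}$. Homology has mod-$p$ coefficients unless stated otherwise.

A choice of generators $t_1,\ldots,t_\ell$ for a decomposition~\eqref{G} is
realized by a decomposition
\[\Mb=\bigvee_{i=1}^{\ell}P_i,\qquad P_i=\Sigma X_i,\qquad X_i=P^n(p^{r_i}).\]
Let $\kappa_i\colon P_i\to\Mb$ be the inclusion, and let $X=P^n(p^r)$, so that
$P=\Sigma X$. Let $a_{ij}$ be the mod-$p$ reduction of
$p^{r_i}b(t_i,t_j)\in\Z/p^{r_i}$. Up to sign, $a_{ij}$ is the cup product of the
classes dual to the $n$-cell of $P_i$ and the $(n+1)$-cell of $P_j$, so the matrix
$(a_{ij})$ is invertible. Since $a_{ij}=0$ when $r_j<r_i$, the block
$(a_{ij})_{i,j\leq k}$ is a nonsingular $(-1)^{n+1}$-symmetric form over $\Z/p$.
We call it the \emph{top form}.

Suppose that $p=2$. On the elements annihilated by $2^s$, the function
$t\mapsto2^{s-1}b(t,t)$ is additive. It vanishes on those of smaller order and on
those divisible by $2$ in $G$. Call $t_i$ \emph{odd} if $a_{ii}\neq0$. Then $b$ is
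odd at level $s$ exactly when some generator of order $2^s$ is odd. By adding one
odd generator to the others of the same order, we can arrange that each level has
at most one.

Next we describe loop space homology. By the Bott--Samelson Theorem,
$H_*(\Omega\Mb)=T(E)$, where $E=\bigoplus E_i$ and $E_i=\rH_*(X_i)$ has a basis
$x_i,y_i$ in degrees $n-1,n$. The Adams--Hilton model~\cite{AH} of $M$ over $\Z$ is
$T(x_i,y_i,z)$, where $dy_i=p^{r_i}x_i$ and $dz$ represents the Hurewicz image of
the adjoint of $f$. Let $\omega\in T(E)$ be the mod-$p$ reduction of $dz$. The
quadratic part of the differential is dual to the cup product, so $x_iy_j$ and
$y_jx_i$ have coefficients $\pm a_{ij}$ in $\omega$. The only other possible terms
are cubic, and these occur only for $n=2$.

Order the letters so that $y_1$ is the largest and $x_1$ is next. Among words of a
given degree, declare shorter words to be larger, and order words of equal length
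lexicographically. The largest word in $\omega$ consists of two distinct letters.
Call a word \emph{normal} if it does not contain this word. The following lemma is
a case of Anick's criterion~\cite{An}; compare~\cite{BW,Bas}.

\begin{lemma}\label{loophom}
There is an algebra isomorphism $H_*(\Omega M)\cong T(E)/(\omega)$, and the normal
words form a basis. The Poincar\'e series is
$(1-\ell(t^{n-1}+t^n)+t^{2n-1})^{-1}$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the largest word of $\omega$. Filter the mod-$p$ model by the
word obtained on replacing each $z$ by $\omega_0$. In the associated graded
complex, $dz$ is a unit multiple of $\omega_0$. Occurrences of $\omega_0$ in a word
cannot overlap, so the summand belonging to a word with $j$ occurrences is a tensor
product of $j$ acyclic two-term complexes. Only the normal words survive, and they
are cycles. Counting them gives the series.
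\end{proof}

\begin{lemma}\label{susp}
The homology suspension maps $H_{2n}(\Omega M;\Z)/\text{\rm torsion}$
isomorphically onto $p^rH_{2n+1}(M;\Z)$. If $k=1$, a class suspending to $p^r[M]$
reduces mod~$p$ to a unit multiple of $y_1^2$ plus words of length at least three.
\end{lemma}

\begin{proof}
The group has rank one since $M$ is rationally a sphere. A cycle of degree $2n$ has
the form $\mu z+\sum\lambda_{ij}y_iy_j+(\text{longer words})$ and suspends to
$\mu[M]$. If $c_{ij}$ and $c'_{ij}$ are the coefficients of $x_iy_j$ and $y_ix_j$
in $dz$, then
\[\mu c_{ij}+p^{r_i}\lambda_{ij}=0,\qquad\mu c'_{ij}+(-1)^np^{r_j}\lambda_{ij}=0.\]
Some $c_{ij}$ with $i,j\leq k$ is a unit, so $p^r$ divides $\mu$. The value
$\mu=p^r$ occurs because $p^r$ annihilates $\rH_*(\Omega\Mb;\Z)$. If $\mu=p^r$ and
$k=1$, the equations show that $\lambda_{11}$ is a unit and that $p$ divides every
other $\lambda_{ij}$.
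\end{proof}

Finally, let $\mathfrak m$ be the augmentation ideal of $T(E)$. Say that a map
$g\colon\Sigma L\to\Mb$, with $L$ connected, has \emph{weight $j$} if its adjoint
sends $\rH_*(L)$ into $\mathfrak m^j$. Its \emph{initial form} is then the component
$g_{[j]}\colon\rH_*(L)\to E^{\otimes j}$, which may be zero. Every map has weight
one, and the maps that are trivial in homology have weight two. The same terms are
used when the target is a single Moore space.

\begin{lemma}\label{weight}
Initial forms of a given weight are additive. If $g$ and $g'$ have weights $j$ and
$j'$, then the Whitehead product $[g,g']$ has weight $j+j'$, and its initial form
is, up to sign, the graded commutator of those of $g$ and $g'$. For any map
$\sigma\colon\Sigma L'\to\Sigma L$, the composite $g\sigma$ has weight $j$ and
$(g\sigma)_{[j]}=g_{[j]}\sigma_*$.
\end{lemma}

\begin{proof}
A sum of maps induces the convolution product, which agrees with the sum modulo
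$\mathfrak m^{2j}$. The commutator map sends $a\otimes c$ to
$\sum\pm[a',c']\chi(a'')\chi(c'')$, where $\chi$ is the antipode. For the classes in
question this is $[a,c]$ modulo $\mathfrak m^{j+j'+1}$. The adjoint of $\sigma$
induces $\sigma_*$ modulo decomposables in $T(\rH_*(L))$.
\end{proof}

\section{The attaching map for the top cell}\label{sec:attach}

For $j\geq4$, the degree $p^s$ map on $P^j(p^s)$ is null homotopic if $p^s\neq2$,
and is $\iota\eta q$ if $p^s=2$; see~\cite{Bar,N}. The space
$D_s=\Sigma P^n(p^s)\wedge P^n(p^s)$ is the cofibre of this map for $j=2n$. Hence
$\pi_{2n}(D_s)$ is generated by $\iota\eta$ and any class $u$ whose Hurewicz image
generates $H_{2n}(D_s;\Z)\cong\Z/p^s$. Moreover $p^su=0$ if $p^s\neq2$, while for
$p^s=2$ the group is $\Z/4$ and $2u=\iota\eta$. By the Freudenthal Theorem $u$ is a
suspension, so precomposition with $u$ is additive.

Let $D=D_r=\Sigma X\wedge X$ and fix any such $u$. The inclusion of
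$\Sigma X\wedge S^{n-1}=P^{2n}(p^r)$ and the map $u$ extend to a homology
isomorphism, and so to an equivalence
\begin{equation}\label{D}
 \big(P^{2n}(p^r)\vee S^{2n}\big)\cup_{\varepsilon\iota\eta+p^r}e^{2n+1}\simeq D.
\end{equation}
In particular there is a homotopy cofibration sequence
\begin{equation}\label{DC}
 S^{2n}\xrightarrow{\ u\ }D\longrightarrow C\xrightarrow{\pm p^rq}S^{2n+1}.
\end{equation}
The image of $u_*$ is spanned by the suspension of
$v=x\otimes y+(-1)^ny\otimes x$, where $x,y$ is the basis of $\rH_*(X)$. This class
is the $r^{th}$ Bockstein of $y\otimes y$. Every map $D\to\Mb$ has weight two. For
$n=2$ this uses $H_3(\Mb;\Z)=0$.

For a space $Z$, define a natural subgroup of $\pi_{2n}(Z)$ by
\[I(Z)=\{g\mid p^rg=\varepsilon\beta\eta\text{ for some }\beta\in\pi_{2n-1}(Z)
 \text{ with }p^r\beta=0\}.\]
If $p^r\neq2$, this is just the subgroup annihilated by $p^r$.

\begin{lemma}\label{I}
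A class $g$ lies in $I(Z)$ if and only if $g=\psi u$ for some $\psi\colon D\to Z$.
If $Z$ is simply-connected of dimension $n+1$, this holds if and only if there is a
map $C\to Z\cup_ge^{2n+1}$ of degree $p^r$ in dimension $2n+1$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{D}. The second follows from cellular
approximation, as $\pi_{2n+1}(Z\cup_ge^{2n+1},Z)\cong\Z$ has a generator with
boundary $g$.
\end{proof}

We now calculate $I(Q)$ for $Q=P^{n+1}(p^s)$ and $1\leq s\leq r$. When $p=2$, call
$g\in\pi_{2n}(Q)$ \emph{odd} if its mapping cone has a nonzero mod-$2$ cup product
$H^n\otimes H^{n+1}\to H^{2n+1}$, and \emph{even} otherwise. Thus $g_{[2]}$ is
$xy+yx$ for odd $g$ and zero for even $g$, and parity is additive.

\begin{lemma}\label{even}
Let $g\in\pi_{2n}(Q)$, and suppose that $p$ is odd or $g$ is even. Then
$g\in I(Q)$. Further, $p^sg=0$ if $p^s\neq2$, and $4g=0$ if $p^s=2$.
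\end{lemma}

\begin{proof}
Suppose first that $n=2$. The fibre $F$ of $q\colon Q\to S^3$ has one cell in each
even dimension. The group $\pi_4(F)$ is finite, so it is a quotient of $\pi_4(S^2)$.
Thus the $p$-group $\pi_4(Q)$ has order dividing $4$, which settles the case
$p^s\neq2$. If $p^s=2$ then $\pi_3(Q)\cong\pi_4(Q)\cong\Z/4$ by~\cite{Wu}. As
$\tau_1$ is odd, every even class satisfies $2g=0$.

Now let $n\geq3$. We use the distributivity law, as in~\cite{Bar}. Triple Whitehead
products do not contribute to $\pi_{2n}(Q\vee Q)$, so there is a class
$h(g)\in\pi_{2n}(D_s)$ with
$(\kappa_1+\kappa_2)g=\kappa_1g+\kappa_2g+[\kappa_1,\kappa_2]h(g)$. Comparing
initial forms shows that the mod-$p$ Hurewicz image of $h(g)$ is $\pm g_{[2]}$.
By induction, the degree $d$ map $[d]$ of $Q$ satisfies
\begin{equation}\label{dist}
 [d]\circ g=dg+\tbinom d2[1,1]\circ h(g).
\end{equation}
If $p^s\neq2$, take $d=p^s$. The left side vanishes. So does $\binom d2h(g)$: this is
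clear for odd $p$, and for $p=2$ the class $h(g)$ is a combination of $2u$ and
$\iota\eta$. Thus $p^sg=0$.

If $p^s=2$ then $h(g)$ is a multiple of $\iota\eta$, and~\eqref{dist} gives
$2g\equiv\iota\eta qg$ modulo $[\iota,\iota]\eta$. Write $qg=\Sigma\alpha$ with
$\alpha\in\pi_{2n-1}(S^n)$. In the cone of $g$ we have $H^{2n-1}=0$, so the Adem
relation for $Sq^2Sq^{n-1}$ shows that the bottom class $\xi$ satisfies
\begin{equation}\label{adem}
 Sq^nSq^1\xi=0.
\end{equation}
Hence $\alpha$ has even Hopf invariant. After changing $\alpha$ by a multiple of the
Whitehead square $\varpi$ of $S^n$, we may assume that $\alpha=\Sigma\alpha'$. Then
$2\iota\alpha=\iota\circ[2]\circ\alpha=0$. The two factorizations of
$\eta\wedge\alpha'\colon S^3\wedge S^{2n-2}\to S^2\wedge S^{n-1}$ show that
$\eta\circ\Sigma\alpha-\alpha\circ\eta$ suspends to zero. By the EHP sequence it is
a multiple of $\varpi\eta$. Therefore $2g=\beta\eta$, where $\beta$ is $\iota\alpha$
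or $\iota\alpha+[\iota,\iota]$, and in either case $2\beta=0$. It follows that $4g=0$
and that $g\in I(Q)$ for every $r\geq1$.
\end{proof}

\begin{lemma}\label{exist}
Let $p=2$. The group $\pi_{2n}(Q)$ contains an odd class if and only if $n$ is odd or
$(n,s)=(2,1)$.
\end{lemma}

\begin{proof}
In these cases $\tau_s$ is odd by Poincar\'e Duality. Let $n$ be even, and let $\xi$
generate $H^n(Q\cup_ge^{2n+1};\Z/2^s)$. Applying the Bockstein $\beta$ to $\xi^2=0$
gives $2\xi\beta\xi=0$, so $g$ is even if $s\geq2$. If $s=1$, the second Bockstein of
$\xi^2$ is $\xi Sq^1\xi+Sq^nSq^1\xi$ by Browder's formula~\cite[Theorem~5.4]{Br}. As
$H^{2n}=0$, this class is zero. For $n\geq4$, equation~\eqref{adem} holds for any $g$,
and so $\xi Sq^1\xi=0$.
\end{proof}

The next proposition is the source of the critical levels. For $s=r$, the exceptional
cases in which an odd class lies in $I(Q)$ are due to Sasao;
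see~\cite[Section~6]{HT}.

\begin{proposition}\label{odd}
Let $p=2$. An odd class in $\pi_{2n}(Q)$ lies in $I(Q)$ if and only if $s$ is not
critical.
\end{proposition}

\begin{proof}
By Lemma~\ref{even}, any two odd classes are congruent modulo $I(Q)$, so it is enough
to test one class $g$.

If $n=2$ then $s=1$ and $g$ has order $4$, so $g\in I(Q)$ for $r\geq2$. An element
$\beta$ of order two in $\pi_3(Q)\cong\Z/4$ is divisible by $2$, so $\beta\eta=0$.
Hence $g\notin I(Q)$ for $r=1$. From now on $n$ is odd.

Suppose that $s<r$. Applying Lemma~\ref{even} to $2g$ gives $2^rg=0$, except possibly
when $(s,r)=(1,2)$. That case is decided by Mukai's theorem~\cite{Mu}: the attaching map
$\tau_1$ of the top cell of the Stiefel manifold of $2$-frames in $\mathbb R^{n+2}$
has order $4$ if $n\equiv3\pmod4$, and order $8$ if $n\equiv1\pmod4$.

The case $s=r$ takes three steps.
\medskip

\noindent\textit{Step 1}. Let $\pi\colon V\to S^{n+1}$ be any linear $S^n$-bundle with
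Euler number $2^r$, and take for $g$ the attaching map of its top cell. For
$h\colon C\to S^{n+1}$, define the Hopf invariant as usual by squaring a generator
$\zeta$ of $H^{n+1}(L;\Z)$, where $L$ is the cone of $h$. The cone of $\pi$ is the Thom
space. Its Thom class restricts to $2^r$ times a generator on the zero section, and
squares to $2^r$ times a generator. So if $c\colon C\to V$ has degree $d$, then $\pi c$
has Hopf invariant $\pm d/2^r$. By Lemma~\ref{I}, $g\in I(Q)$ if and only if some map
$h\colon C\to S^{n+1}$ of Hopf invariant one lifts through $\pi$.
\medskip

\noindent\textit{Step 2}. We show that a map $h$ of Hopf invariant one exists only if
$n\in\{3,7\}$. If $r\geq2$, restrict $h$ to the summand $S^{2n+1}$ and apply Adams'
theorem~\cite{Ad}. Let $r=1$ and $n\geq5$. The reduced mod-$2$ cohomology of $L$ lies in
degrees $n+1$, $2n$, $2n+1$ and $2n+2$, and $Sq^1$ vanishes on $H^{2n+1}(L)$. The
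restriction of $h$ to the bottom cell has order at most $2$ and lies in a stem
$n-2\geq3$. Classes of Hopf invariant one in such stems have order at least $8$, so
$Sq^{n-1}\zeta=0$. Then also $Sq^n\zeta=Sq^1Sq^{n-1}\zeta=0$.

Thus $Sq^j\zeta=0$ for $0<j\leq n$, while $Sq^{n+1}\zeta\neq0$. This forces
$n+1=2^{c+1}$ for some $c$. If $c\geq3$, Adams' factorization through secondary
operations~\cite[Theorem~4.6.1]{Ad} expresses $Sq^{n+1}\zeta$ as a sum of Steenrod
operations applied to classes of degree $n+2^i+2^j$, where $0\leq i\leq j\leq c$.
These degrees lie strictly between $n+1$ and $2n$, except for $i=j=c$, where the degree
is $2n+1$ and the operation is a multiple of $Sq^1$. Every term vanishes, which is a
contradiction. So $n=7$.
\medskip

\noindent\textit{Step 3}. Let $n\in\{3,7\}$ and $d=2^r$. Take $V$ to be the pullback of
the Hopf bundle $\nu\colon S^{2n+1}\to S^{n+1}$ along $[d]$. By~\cite{To}, the $2$-local
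group $\pi_{2n}(S^n)$ is cyclic of order $4$ for $n=3$ and order $8$ for $n=7$, and the
Whitehead square of $S^{n+1}$ is $\pm(2\nu-\Sigma\gamma)$ for a generator $\gamma$ of
this group. Write $C=\Sigma C'$. As $\Omega S^{n+1}\simeq S^n\times\Omega S^{2n+1}$,
every $h$ is uniquely $\Sigma\beta+j\nu q$ with $\beta\in[C',S^n]$ and $j\in\Z$, and its
Hopf invariant is $\pm j$. By the distributivity law, the first component of $[d]\circ h$
is $d\beta\pm j\binom d2\gamma q$. The map $h$ lifts to $V$ exactly when this vanishes.
Therefore
\[g\in I(Q)\iff\tbinom d2\gamma q\in d\,[C',S^n].\]
For $r\geq2$, the sphere $S^{2n}$ is a wedge summand of $C'$, and the condition becomes
$2^{r-1}\gamma=0$. That is, $r\geq3$ if $n=3$, and $r\geq4$ if $n=7$.

For $r=1$, suppose that $\gamma q=2\beta$, and restrict to
$S^{2n-2}\cup_\eta e^{2n}\subset C'$. The restriction $\beta_0$ of $\beta$ to the bottom
cell satisfies $\beta_0\eta=0$. So $\beta_0=0$, because $\eta^2\neq0$ in $\pi_5(S^3)$ and
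$\pi_{12}(S^7)=0$. On this subcomplex, then, $\beta=\beta_1q$, and
$\gamma-2\beta_1\in\pi_{2n-1}(S^n)\circ\eta$. This class has order at most two and
generates $\pi_{2n}(S^n)$, which is impossible.
\end{proof}

In one place we will need homological control over the extension in Lemma~\ref{I}.

\begin{lemma}\label{control}
If $g\in\pi_{2n}(P)$ and $g_{[2]}=0$, then $g=\psi u$ for a map $\psi\colon D\to P$ with
$\psi_{[2]}=0$.
\end{lemma}

\begin{proof}
Some extension $\psi$ exists by Lemmas~\ref{I} and~\ref{even}. Its initial form is induced
by the composite
$D\to\Sigma\Omega P\simeq\bigvee_j\Sigma X^{\wedge j}\to D$, where the James splitting is
chosen to respect tensor length. So $\psi_{[2]}$ commutes with Bocksteins and Steenrod
operations. It annihilates $v$, and therefore also $y\otimes y$. If $p^r\neq2$, these two
classes span the homology of the summand $P^{2n+1}(p^r)$ in~\eqref{D}, and we may take
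$\psi$ to be trivial on the other summand.

Let $p^r=2$. Since $Sq^2_*(y\otimes y)=x\otimes x$, we have $\psi_{[2]}(x\otimes x)=0$. The
Bockstein then shows that $\psi_{[2]}(x\otimes y)=\psi_{[2]}(y\otimes x)=c(\psi)v$ for some
$c(\psi)\in\Z/2$. It suffices to find $\chi\colon D\to P$ with $\chi u=0$ and $c(\chi)=1$,
since $\psi$ can then be replaced by $\psi+\chi$ if necessary.

If there is an odd class $g_0$, take
\[\chi\colon D\longrightarrow C\longrightarrow C/S^{2n-1}\simeq S^{2n}\vee S^{2n+1}
 \longrightarrow S^{2n}\xrightarrow{\ g_0\ }P.\]
Suppose that there is none. Let $j\colon\Sigma X\wedge S^{n-1}\to D$ be the inclusion, and
let $T$ be the self-map of $D$ interchanging the two copies of $X$. The map $j+Tj$ is
trivial on the bottom cell and sends the top homology class to $v$, so it equals
$(\pm u)\circ q$. Since $[1,1]\circ T=-[1,1]$, we get $[1,1]uq=0$. Hence $[1,1]u=2g'$ for
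some $g'\in\pi_{2n}(P)$. The class $g'$ is even, so $g'=\psi'u$ for some $\psi'$. Now take
$\chi=[1,1]-2\psi'$.
\end{proof}

We return to $M$. By the Hilton--Milnor Theorem,
\begin{equation}\label{HM}
 f=\sum_i\kappa_if_i+\sum_{i<j}[\kappa_i,\kappa_j]f_{ij}+\sum_\alpha W_\alpha f_\alpha,
\end{equation}
where the $W_\alpha$ are triple Whitehead products, which occur only if $n=2$.

\begin{corollary}\label{reduce}
Each $f_{ij}$ and each $f_\alpha$ lies in the subgroup $I$ of its target. The class $f_i$
fails to lie in $I(P_i)$ exactly when $p=2$, $t_i$ is odd and $r_i$ is critical. In that
case $f_i-\tau_{r_i}\in I(P_i)$. Consequently, for $p=2$ and any choice of generators,
\[\cE(M)=\{r_i\mid f_i\notin I(P_i)\},\]
and $\cE(M)$ is empty if and only if $f\in I(\Mb)$.
\end{corollary}

\begin{proof}
The group $\pi_{2n}(\Sigma X_i\wedge X_j)$ is stable, so it is annihilated by $p^r$ if
$p^r\neq2$. If $p^r=2$ it is generated by $u$. Each $f_\alpha$ lies in the bottom homotopy
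group of its target, which is annihilated by $p^r$. For $p=2$ the class $f_i$ is odd exactly
when $t_i$ is, so the rest follows from Lemma~\ref{even}, Proposition~\ref{odd} and the
naturality of $I$.
\end{proof}

\section{The case when $G$ has two summands of maximal order}\label{sec:two}

In this section we prove Theorem~\ref{decomp}~(a). Assume that $k\geq2$, and that $n$ is
even or $p=2$.

Choose the generators so that $a_{11}=0$, $a_{12}\neq0$ and, if $p=2$, each level has at
most one odd generator. This is clearly possible if the top form is alternating. Otherwise
$p=2$, and the isotropic vectors of the top form make up a nonzero hyperplane. Take $t_1$
to represent a nonzero vector in it. Take $t_2$ outside both this hyperplane and
$t_1^\perp$, which is possible because two proper subspaces cannot cover a vector space.
Then complete the basis with isotropic vectors.

Since $a_{12}\neq0$, the map $f_{12}\colon S^{2n}\to D$ is nonzero in mod-$p$ homology, so
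we may take $u=f_{12}$. Put
\[\Sigma A=\bigvee_{i\geq3}P_i,\qquad J=P_2\vee\Sigma A,\qquad
 E'=\bigoplus_{i\geq3}E_i,\qquad E^+=E_2\oplus E'.\]
Let $\tau\in\pi_{2n}(J)$ be as in the theorem, with each $\tau_s$ placed on the summand of
the odd generator at level $s$.

\begin{lemma}\label{phi}
There is a map $\phi\colon D\to\Mb$ such that $f=\tau+\phi u$ and, for
$a,c\in\{x,y\}$,
\[\phi_{[2]}(a\otimes c)\equiv\pm[a_1,c_2]\pmod{[E_1,E']+E^+\otimes E^+}.\]
\end{lemma}

\begin{proof}
Subtract $\tau$ from~\eqref{HM}. By Corollary~\ref{reduce} and Lemma~\ref{I}, each
component extends across $u$. Extend $f_{12}$ by the identity of $D$, and extend $f_1$
using Lemma~\ref{control}, which applies since $a_{11}=0$. Extend the other components
arbitrarily. Let $\phi$ be the resulting sum and apply Lemma~\ref{weight}.
\end{proof}

Let $B=(J\vee D)\cup_{\tau+u}e^{2n+1}$. Cancelling the sphere $S^{2n}$ in~\eqref{D} against
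the new cell shows that this is the space $B$ of the theorem. By Lemma~\ref{phi}, the
inclusion of $J$ and the map $\phi$ extend to a map $B\to M$. To map in the other wedge
summands we use the following.

\begin{lemma}\label{sigma}
There is a map $\sigma\colon X\wedge C\to X\wedge D$ that in homology is a right inverse
for the quotient map $X\wedge D\to X\wedge C$.
\end{lemma}

\begin{proof}
The space $X\wedge D$ is $(3n-3)$-connected and $X\wedge C$ has dimension
$3n+1\leq2(3n-3)+1$. By the Freudenthal Theorem it is enough to construct $\sigma$ stably.
By~\eqref{DC}, this amounts to showing that $p^r(1_X\wedge q)$ is stably trivial. That is
clear if $p^r\neq2$. If $p^r=2$, the map is $(\iota\eta q)\wedge q$. It factors through a
suspension of
\[C\xrightarrow{\ q\ }S^{2n+1}\xrightarrow{\ \iota\eta\ }P^{2n+1}(2),\]
and these are consecutive maps in the cofibration sequence defining $C$.
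\end{proof}

In the manner of~\cite{CMN}, define iterated Whitehead products
$\gamma_j\colon X^{\wedge j}\wedge C\to\Mb$ and
$\delta_j\colon X^{\wedge j}\wedge\Sigma A\to\Mb$ for $j\geq1$ by
\[\gamma_1=[\kappa_1,\phi]\circ\sigma,\qquad\gamma_{j+1}=[\kappa_1,\gamma_j],\qquad
 \delta_j=[\kappa_1,\delta_{j-1}],\]
where $\delta_0$ is the inclusion of $\Sigma A$. Their weights are $j+2$ and $j+1$
respectively. The wedge of their domains is
\[W=\bigvee_{j\geq1}X^{\wedge j}\wedge(C\vee\Sigma A)\simeq\Omega P\wedge(C\vee\Sigma A).\]
We now have maps from $B\vee W$ and from $P=P_1$ to $M$. Loop them and multiply, to obtain
\[e\colon\Omega(B\vee W)\times\Omega P\longrightarrow\Omega M.\]

\begin{proposition}\label{e}
The map $e$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We first show that $e_*$ is onto. Let $\Gamma$ be the graded algebra associated with the
filtration of $H_*(\Omega M)$ by powers of its augmentation ideal. It is generated by $E$,
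and the quadratic part of $\omega$ is zero in it. Let $U$, $U_j$ and $E'_j$ be the images in
$\Gamma$ of the initial forms of $\phi$, $\gamma_j$ and $\delta_j$. Let $R$ be the subalgebra
generated by these subspaces and $E^+$.

We claim that $[E_1,R]\subseteq R$. By the Leibniz rule it suffices to check generators.
Lemma~\ref{weight} gives
\[[E_1,E']=E'_1,\qquad[E_1,E'_j]=E'_{j+1},\qquad[E_1,U_j]=U_{j+1}.\]
Lemma~\ref{phi} gives $[E_1,E_2]\subseteq U+E'_1+E^+E^+$, and hence
$[E_1,E^+]\subseteq R$. By Lemma~\ref{sigma}, the homology of $X\wedge D$ is spanned by the
image of $\sigma_*$ and by $\rH_*(X)\otimes v$. Therefore
\[[E_1,U]\subseteq U_1+[E_1,\phi_{[2]}(v)].\]
The equation $f=\tau+\phi u$ shows that $\phi_{[2]}(v)\in E^+E^+$ in $\Gamma$. So the last
term also lies in $R$, which proves the claim.

It follows that $R\cdot T(E_1)$ is closed under left multiplication by $E_1$ and by $E^+$.
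As it contains $1$, it equals $\Gamma$. Each of its homogeneous elements is represented by
an element in the image of $e_*$. The filtration is finite in each degree, so $e_*$ is onto.

Next we compare dimensions. Put $\lambda=t^{n-1}+t^n$. By~\eqref{DC}, the desuspended
reduced homology of $C\vee\Sigma A$ has series $\mu=\lambda^2-t^{2n-1}+(\ell-2)\lambda$.
That of $B\vee W$ then has series $\lambda+\mu/(1-\lambda)$. The loop space homology of a
simply-connected space is no larger, in each degree, than the tensor algebra on its
desuspended reduced homology. So the Poincar\'e series of the domain of $e$ is bounded
coefficientwise by
\[\frac{1}{1-\lambda-\mu/(1-\lambda)}\cdot\frac1{1-\lambda}
 =\frac1{(1-\lambda)^2-\mu}=\frac1{1-\ell\lambda+t^{2n-1}}.\]
By Lemma~\ref{loophom} this is the series of $\Omega M$. Thus $e_*$ is an isomorphism. Both
spaces are connected $p$-local $H$-spaces of finite type, so $e$ is an equivalence.
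\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}~(a)]
The decomposition is Proposition~\ref{e}. If $\tau=0$ then $B\simeq P\vee Z$, where
$Z=C\vee\Sigma A$. Apply Theorem~\ref{BT} to the pinch maps $B\vee W\to P$ and
$(P\times P)\vee Z\to P\times P$. It shows that $\Omega M$ and
$\Omega((P\times P)\vee Z)$ are both equivalent to
$\Omega P\times\Omega P\times\Omega\big((\Omega P\times\Omega P)_+\wedge Z\big)$.
\end{proof}

\section{The case when the linking form is odd at the top level}\label{sec:odd}

Throughout this section $p=2$ and $n$ is odd. Until the proof of
Theorem~\ref{decomp}~(c) we also assume that $r\geq2$. As in~\cite{BW,HT}, we will collapse
Moore spaces in $M$ to obtain a small complex $V$. In those papers the right homotopy inverse
for $\Omega M\to\Omega V$ comes from a product decomposition of $\Omega V$. Here there is
usually no such decomposition, so we decompose $\Sigma\Omega V$ instead.

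Let $\theta=2^rf$ and $Y=\Mb\cup_\theta e^{2n+1}$. (Complexes of this form are studied under
different hypotheses in~\cite{H}.) By Corollary~\ref{reduce},
$\theta=\sum\kappa_i\theta_i$ with $\theta_i=2^rf_i$. The degree $2^r$ map on $P_i$ is null
homotopic and $\binom{2^r}2$ is even, so~\eqref{dist} gives
\begin{equation}\label{theta}
 \theta_i=[1,1]\circ2v_i\qquad\text{for some }v_i\in\pi_{2n}(\Sigma X_i\wedge X_i).
\end{equation}

\begin{lemma}\label{desusp}
Each $\theta_i$ is the suspension of a class $\theta'_i\in\pi_{2n-1}(X_i)$.
\end{lemma}

\begin{proof}
The James--Hopf invariant of $\theta_i$ is zero because $2^r$ annihilates
$\pi_{2n}(\Sigma X_i\wedge X_i)$. For $n\geq5$ the EHP sequence finishes the proof.

For $n=3$ we are one dimension outside its usual range. Let $F$ be the fibre of the
James--Hopf map $\mathcal H\colon\Omega\Sigma X_i\to\Omega\Sigma(X_i\wedge X_i)$, and consider
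the cohomology Serre spectral sequence in total degrees at most $6$. Nothing on the base
line is hit by a differential, since $\mathcal H^*$ is injective in this range. The only term
off the axes is $E^{4,2}\cong\Z/2$. Its generator corresponds to a product that restricts to
$\gamma_2\gamma_1=3\gamma_3\neq0$ in the divided power algebra $H^*(\Omega S^3)$. The image of
$\mathcal H^*$ restricts to zero in degree $6$, so this generator is not hit either.

Hence in degrees at most $5$, $H^*(F)$ is a quotient of the cokernel of $\mathcal H^*$ on
reduced cohomology, and that cokernel is $H^*(X_i)$. The lift $X_i\to F$ is therefore a homology
isomorphism in degrees at most $5$. So it is onto on $\pi_5$, as required.
\end{proof}

Thus $Y\simeq\Sigma K$, where $K=(\bigvee X_i)\cup_{\sum\theta_i'}e^{2n}$. Let $w$ generate
$H_{2n}(K)$.

\begin{lemma}\label{spherical}
The top homology classes of $\Sigma^2K$ and of $\Sigma K\wedge K$ are spherical.
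\end{lemma}

\begin{proof}
Whitehead products suspend trivially, so $\Sigma\theta=0$ by~\eqref{theta}. This proves the
first assertion. The space $\Sigma K\wedge K$ is the cone of $\theta\wedge1_K$. We will show that
this map is null homotopic. Then $\Sigma^{2n+1}K$ splits off, and the second assertion follows
from the first.

Let $\Delta_K\colon K\to K\wedge K$ be the reduced diagonal. The adjoint of $[1,1]\wedge1_K$
sends $(a,a',c)$ to the commutator of the two loops in $\Sigma X_i\wedge K$ determined by
$(a,c)$ and $(a',c)$. So $[1,1]\wedge1_K$ factors through $1\wedge\Delta_K$. By~\eqref{theta},
$\theta_i\wedge1_K$ factors through
\[2v_i\wedge\Delta_K=(v_i\wedge1)\circ(2\Sigma^{2n}\Delta_K).\]
It therefore suffices to show that $2\Sigma^{2n}\Delta_K=0$.

Let $K_i=X_i\cup_{\theta_i'}e^{2n}$. The identity of $\bigvee X_i$ extends to a map
$c\colon K\to\bigvee K_i$. The map $c\wedge c$ is the identity on $(3n-2)$-skeletons, and
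$3n-2>2n$, so composition with $\Sigma^{2n}(c\wedge c)$ is injective on maps out of
$\Sigma^{2n}K$. By naturality of the diagonal, it is enough to treat each $K_i$.

Since $X_i$ is a suspension, $\Delta_{K_i}$ factors through a map $S^{2n}\to X_i\wedge X_i$.
Put $s=r_i$. By the cell structure~\eqref{D} for $D_s$, the stable group
$\pi_{2n}^S(X_i\wedge X_i)$ is a quotient of $\pi_{2n+1}^S(P^{2n}(2^s))\oplus\Z/2$, in which
$\iota\eta^2$ is killed if $s=1$. The first summand is $\Z/2\oplus\Z/2$ for $s\geq2$. For $s=1$
it is $\Z/4$, with $\iota\eta^2$ as its element of order two. In both cases the quotient is
annihilated by $2$.
\end{proof}

\begin{proposition}\label{section}
Suppose that $k=1$, and that $\ell=1$ or $n\geq5$. Let $\rho\colon Y\to M$ be any map of degree
$2^r$ extending the inclusion of $\Mb$. Then $(\Omega\rho)_*$ is the algebra map
\[T(E\oplus\langle w\rangle)\longrightarrow T(E)/(\omega)\]
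that is the identity on $E$ and sends $w$ to $y_1^2$. Further, $\Omega\rho$ has a right homotopy
inverse.
\end{proposition}

\begin{proof}
By Lemma~\ref{susp}, $w$ is sent to $y_1^2$ plus longer words. For degree reasons the only
possible longer word is $x_1^3$, when $n=3$. The reduced diagonal of $w$ lies in $E\otimes E$,
the class $y_1^2$ is primitive, and the reduced diagonal of $x_1^3$ contains
$x_1^2\otimes x_1$. So $x_1^3$ does not occur.

Introduce four symbols $\mathsf s,\mathsf x,\mathsf a,\mathsf w$, standing respectively for the
spaces
\[S^{n-1}\subset X_1,\qquad X_1,\qquad\bigvee_{i\geq2}X_i,\qquad S^{2n}.\]
We identify their reduced homologies with the subspaces $\langle x_1\rangle$, $E_1$,
$\bigoplus_{i\geq2}E_i$ and $\langle w\rangle$ of $\rH_*(K)$. For a sequence $\pi$ of $j\geq2$
symbols, let $L_\pi$ be the corresponding smash product.

There is a map $\Sigma L_\pi\to\Sigma K^{\wedge j}$ inducing the evident inclusion in homology.
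To construct it, use the map $\Sigma^2S^{2n}\to\Sigma^2K$ of Lemma~\ref{spherical} to replace the
factors $S^{2n}$ by $K$ one at a time. This is possible as long as some other factor is a
suspension, which is always so if $\pi$ contains a symbol other than $\mathsf w$. Then include
the remaining factors into $K$. If $\pi=\mathsf w^j$, replace all but two factors in this way,
and use the map $\Sigma S^{2n}\wedge S^{2n}\to\Sigma K\wedge K$ for the last two.

Call a sequence a \emph{block} if it is $\mathsf w^d$ or $\mathsf s^c\mathsf x\mathsf w^d$ with
$c,d\geq0$. Call it \emph{admissible} if it has the form
$\mu_0\mathsf a\mu_1\mathsf a\cdots\mathsf a\mu_j$, where $j\geq0$ and the $\mu_i$ are blocks.
After substituting $y_1^2$ for $w$, the monomials belonging to the blocks are the words
$x_1^cy_1^d$, each occurring once. So the monomials belonging to admissible sequences are the
words not containing $y_1x_1$, each occurring once. As $a_{11}\neq0$, the largest word of $\omega$
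is $y_1x_1$, and these are exactly the normal words. The admissible sequences of length one are
$\mathsf x$, $\mathsf a$ and $\mathsf w$, which together account for $\rH_*(K)$.

Now let $\pi$ run over the admissible sequences of length at least two. By Lemma~\ref{loophom},
the composite
\[\Sigma K\vee\bigvee_\pi\Sigma L_\pi\longrightarrow\bigvee_{j\geq1}\Sigma K^{\wedge j}
 \simeq\Sigma\Omega Y\xrightarrow{\Sigma\Omega\rho}\Sigma\Omega M\]
is a homology isomorphism, and so an equivalence. Thus $\Sigma\Omega\rho$ has a right homotopy
inverse $\varsigma$. By naturality of the evaluation map,
$\rho\circ ev_Y\circ\varsigma\simeq ev_M$. The adjoint of $ev_Y\circ\varsigma$ is therefore a right
homotopy inverse for $\Omega\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}~(b)]
By Lemma~\ref{exist}, $n$ is odd. Choose generators so that each level has at most one odd
generator, and so that $t_1$ is odd. If $1\notin\cE(M)$, identify $\Nb$ with $P_1$.

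If $1\in\cE(M)$ then $r=2$ and $n\geq5$. Let $t_\ell$ be the odd generator at level one. Replacing
it by $t_\ell+2t_1$ if necessary, we may assume that $b(t_1,t_\ell)=0$. Identify $\Nb$ with
$P_1\vee P_\ell$.

Let $\Sigma A$ be the wedge of the other summands, and let $V=\Nb\cup_{f_V}e^{2n+1}$ be the cofibre
of $\Sigma A\to M$. Let $f_N$ be the attaching map for $N$, which is $\tau_r$ or $\tau_2+\tau_1$.
For both $V$ and $N$ the matrix $(a_{ij})$ is the identity. So both are Poincar\'e Duality
complexes satisfying the hypotheses of Proposition~\ref{section}, and they have the same relation
$\omega$. Corollary~\ref{reduce} shows that $2^rf_V=2^rf_N$, and that the image of this class in
$\pi_{2n}(\Mb)$ is $2^rf$. Hence the single complex $Y_N=\Nb\cup_{2^rf_N}e^{2n+1}$ admits maps
\[\rho\colon Y_N\longrightarrow M\longrightarrow V\qquad\text{and}\qquad
 \rho'\colon Y_N\longrightarrow N\]
of degree $2^r$ extending the inclusion of $\Nb$.

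By Proposition~\ref{section}, $\Omega\rho$ has a right homotopy inverse $\varsigma$. In particular,
$\Omega M\to\Omega V$ has one, and Theorem~\ref{BT} gives
\[\Omega M\simeq\Omega V\times\Omega\big((\Sigma\Omega V\wedge A)\vee\Sigma A\big).\]
The same proposition shows that $(\Omega\rho)_*$ and $(\Omega\rho')_*$ are surjections with the same
kernel. Therefore $\Omega\rho'\circ\varsigma\colon\Omega V\to\Omega N$ is a homology isomorphism,
and $\Omega V\simeq\Omega N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}~(c)]
Now $r\geq1$ is arbitrary and $\ell=1$, so $f$ is odd. If $r$ is not critical, part~(b) gives
$\Omega M\simeq\Omega V_r$. For these values of $n$ and $r$, the equivalence
$\Omega V_r\simeq S^n\{2^r\}\times\Omega S^{2n+1}$ is~\cite[Proposition~6.1]{HT}.

Let $r$ be critical, and suppose that $\Omega M\simeq L\times L'$. By Lemma~\ref{loophom},
$H_*(\Omega M)$ is a polynomial algebra on primitive classes $x$ and $y$. Its primitives are
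spanned by the classes $x^{2^j}$ and $y^{2^j}$, so those of degree greater than $n$ have even
degree. One factor, say $L$, carries $H_{n-1}(\Omega M;\Z)\cong\Z/2^r$, and then $L'$ is
$n$-connected.

Suppose that $L'$ is not contractible, and let $d>n$ be the degree of its first nonzero reduced
homology group. Its mod-$2$ classes in degrees $d$ and $d+1$ are primitive. So $d$ is even and
$H_{d+1}(L')=0$, which implies that $\pi_d(L')\cong H_d(L';\Z)$ is torsion-free. As $\Omega M$ is
rationally $K(\Q,2n)$, it follows that $d=2n$ and that a generator of
$H_{2n}(\Omega M;\Z)/\text{torsion}$ is spherical. By Lemma~\ref{susp} there is a map
$S^{2n+1}\to M$ of degree $2^r$. Thus $2^rf=0$, contradicting Proposition~\ref{odd}.
\end{proof}

\section{The classification}\label{sec:class}

It remains to show that the loop space detects $\cE(M)$, and then to combine the local results.

\begin{proposition}\label{necessary}
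Let $M$ and $M'$ be $(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality complexes with finite
$n^{th}$ homology groups. If $\Omega M\simeq\Omega M'$, then $H_n(M;\Z)\cong H_n(M';\Z)$ and
$\cE(M)=\cE(M')$.
\end{proposition}

\begin{proof}
The first assertion holds because $H_n(M;\Z)\cong\pi_{n-1}(\Omega M)$. For the second, we may assume
that there is $2$-torsion. Localize at $2$. By taking adjoints, the equivalence turns a map
$\Sigma L\to M$ into a map $\Sigma L\to M'$. Suppose that the first map sends a class in
$H_{2n+1}(\Sigma L;\Z_{(2)})$ to $2^r[M]$. By Lemma~\ref{susp}, applied to both $M$ and $M'$, the
second sends it to a unit multiple of $2^r[M']$.

Apply this with $\Sigma L=C$. By Lemma~\ref{I}, $f\in I(\Mb)$ if and only if the attaching map $f'$
of $M'$ lies in $I(\Mb{}')$. By Corollary~\ref{reduce}, $\cE(M)$ is empty if and only if $\cE(M')$
is. This completes the proof when there is at most one critical level.

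In the remaining case, $r=2$ and $n\equiv1\pmod4$. The complex $Y=\Mb\cup_{4f}e^{2n+1}$ is a
suspension by Lemma~\ref{desusp}, and it has a map of degree $4$ to $M$ extending the inclusion of
$\Mb$. The corresponding map $Y\to M'$ is an isomorphism on $H_n(\ ;\Z_{(2)})$, and has degree
$4\lambda$ for a unit $\lambda$. It restricts to an equivalence $h\colon\Mb\to\Mb{}'$ with
$h_*(4f)=4\lambda f'$. Use $h$ to transfer the wedge decomposition of $\Mb$ to $\Mb{}'$. Then
$4f_i\neq0$ exactly when $4f_i'\neq0$, and Corollary~\ref{reduce} gives $\cE(M)=\cE(M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Necessity is Proposition~\ref{necessary}. For sufficiency, Lemma~\ref{fracture} reduces us to showing
that, for each $p$ dividing $|G|$, the homotopy type of $\Omega M_{(p)}$ is determined by $G$ and
$\cE(M)$.

If $p$ and $n$ are both odd, this is~\cite[Theorem~1.1]{HT}, applied after collapsing the Moore spaces
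of order prime to $p$. If $p$ is odd and $n$ is even, the top form is alternating and nonsingular, so
$k\geq2$ and Theorem~\ref{decomp}~(a) applies.

Let $p=2$. If $k\geq2$, Theorem~\ref{decomp}~(a) applies again. If $k=1$ then $a_{11}\neq0$, so $b$ is
odd at level $r$, and Theorem~\ref{decomp}~(b) applies provided that $r\geq2$. If $k=r=1$, the
$2$-torsion is $\Z/2$, so $n$ is even by hypothesis. Lemma~\ref{exist} then gives $n=2$. The odd classes
in $\pi_4(P^3(2))\cong\Z/4$ are $\pm\tau_1$, so $M$ is $2$-locally the Wu manifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{evencor}]
By Lemma~\ref{exist} and the hypothesis, the top form is alternating at every prime dividing $m$, and
$\cE(M)$ is empty. So $k\geq2$ and $\tau=0$ at each such prime, which gives the splitting of $\Mb$. By
Theorem~\ref{decomp}~(a), the two loop spaces in the statement are equivalent at each of these primes.
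Now apply Lemma~\ref{fracture}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{five}]
The loop space determines $H_2(M;\Z)\cong\pi_1(\Omega M)$. If this group is infinite, it determines the
loop space by~\cite[Theorem~5.4]{Bas}. Suppose that it is finite. Then $M$ is spin if and only if
$b(t,t)=0$ for all $t$~\cite{Wa}. The only critical level is $r$, and by Lemma~\ref{exist} the form can be
odd only at level one. So $\cE(M)=\{1\}$ if $r=1$ and $M$ is not spin, and otherwise $\cE(M)$ is empty. The
result follows from Theorem~\ref{class}.
\end{proof}

\end{document}
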